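\documentclass[12pt,technote,onecolumn,draft]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathcal{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Perfect nonlinear functions onto every finite abelian group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The depth of a bent partition of a vector space over $\F_p$ is a power of $p$. Behind this fact lies an older problem: whether a perfect nonlinear function between finite groups can take a number of values that is not a prime power. In this paper, we prove that every finite abelian group $N$, for example $\Z_6$, is the range of a perfect nonlinear function on a finite group $G$, which can be chosen abelian-by-cyclic. Equivalently, $N$ is the forbidden subgroup of a splitting semiregular relative difference set, and there is a group-developed generalized Hadamard matrix over $N$. We also show that partitions with the character values of a weakly regular bent partition have prime power depth in every finite abelian group.
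\end{abstract}

\begin{IEEEkeywords}
Bent partitions; perfect nonlinear functions; relative difference sets; generalized Hadamard matrices; complementary sequences
\end{IEEEkeywords}

\section{Introduction}
A bent partition of depth $K$, as defined by Anbar and Meidl \cite{AM}, divides $\F_p^n$ into $K$ cells so that every balanced labelling of the cells by $\F_p$ is a bent function. They asked whether $K$ must be a power of $p$. Wang, Wei and Fu \cite{WWF} proved this when the generated functions are weakly regular of one type. Wu \cite{Wu} settled the general case by showing that $K$ divides $p^n$. That argument takes the prime power from the domain, and it does not tell whether bentness itself restricts the number of cells.

A function $f:G\to N$ between finite groups is \emph{perfect nonlinear} if $x\mapsto f(ax)f(x)^{-1}$ takes all values equally often for every $a\ne1$. Labelling the cells of a weakly regular bent partition by any abelian group of order $K$ gives such a function (see Section II). The depth problem thus leads to the following question.
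\begin{itemize}
\item If $f:G\to N$ is perfect nonlinear, must $|N|$ be a prime power?
\end{itemize}
Such functions are equivalent to splitting semiregular relative difference sets and to group-developed generalized Hadamard matrices \cite{Horadam,Schmidt}. The answer is yes when $G$ and $N$ are abelian of the same order \cite{BJS}. Semiregular relative difference sets are known in groups that are not $p$-groups \cite{DJM,FX}, but to our knowledge the forbidden subgroup is a $p$-group in all published examples. A positive answer would follow from the well-known conjecture that generalized Hadamard matrices exist only over $p$-groups (see \cite{Hiramine,Kido}).

In this paper, we show that the answer is no: every finite abelian group occurs as $N$ (Theorem \ref{main}). The domain $G$ is metabelian and very large. We do not obtain abelian domains, and our functions are not claimed to remain perfect nonlinear under every relabelling of the cells. Proposition \ref{abelian} shows that, for the known type of character values, these two properties together force a prime power.

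We construct $f$ as a sum of group ring elements with disjoint supports and orthogonal spectra, in the spirit of the building sets of Davis and Jedwab \cite{DJ}. Several other ideas are borrowed. Spread constructions go back to Dillon \cite{Dillon}. The use of complementary sequences in orthogonal designs follows Seberry and Craigen \cite{Seberry,Craigen}, and the realization of signs by quadratic forms is related to the work of de Launey and Dawson \cite{dLD}. We also use Di\c{t}\u{a}'s product \cite{Dita}, Golay--Turyn composition \cite{Turyn}, and an exchange of rows and columns similar to that in \cite{GLT}.

Section II collects the tools. Section III constructs orthogonal designs over $N$ without zero entries. Section IV uses them to construct the functions. Section V concludes the paper.

\section{Preliminaries}
We use the following notation.
\begin{itemize}
\item $N$ is a multiplicative abelian group of order $m$. A homomorphic image of a perfect nonlinear function is perfect nonlinear, so we replace $N$ by $N\times\Z_6$ and assume $6\mid m$.
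\item $\R=\Q[N]/(\sum_{g\in N}g)$. A list of elements of $N$ has sum $0$ in $\R$ exactly when all elements occur equally often.
\item $*$ is the involution that inverts group elements. On matrices it includes transposition.
\item A matrix over $\R$, or an element of a group ring $\R[G]$, is \emph{admissible} if its coefficients lie in $N\cup\{0\}$, and \emph{full} if they lie in $N$.
\item A subgroup $A$ is identified with the sum of its elements, and $E_A=A/|A|$.
\item Idempotents are always Hermitian. A \emph{complete system} is a set of pairwise orthogonal idempotents with sum $1$.
\item Abelian groups introduced only by their order are taken to have squarefree exponent. Such a group has subgroups of every order dividing its own, and every subgroup has a complement.
\end{itemize}

\subsection{Bent partitions and perfect nonlinear functions}
A function $f:G\to N$ is perfect nonlinear if and only if the full element $F=\sum_xf(x)x$ satisfies $FF^*=|G|$, equivalently $F^*F=|G|$. A full $n\times n$ matrix $H$ with $HH^*=nI$ is a \emph{generalized Hadamard matrix} over $N$.

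Let $A_1,\dots,A_K$ partition an abelian group $G$, and let $\epsilon_i\in\Q^K$ be the $i$-th unit vector minus $(1/K,\dots,1/K)$. Consider the condition that, for every character $\chi$ of $G$,
\begin{equation}\label{char}
\sum_i\chi(A_i)\epsilon_i=\xi\sqrt{|G|}\,\epsilon_j\quad\text{for some index $j$ and root of unity $\xi$}.
\end{equation}
Weakly regular bent partitions of depth at least $3$ satisfy (\ref{char}), by \cite[Eq.~(30)]{WWF} and \cite[Theorem 1]{WWFLL}. Under (\ref{char}), every bijective labelling of the cells by an abelian group is perfect nonlinear. The next result is not used later.

\begin{proposition}\label{abelian}
If a partition of a nontrivial finite abelian group satisfies (\ref{char}) with $K\ge2$, then $K$ is a prime power.
\end{proposition}
\begin{proof}
Put $\epsilon(x)=\epsilon_i$ for $x\in A_i$. Its Fourier transform has constant norm, so $\sum_x\langle\epsilon(x),\epsilon(xh)\rangle=0$ for $h\neq1$. As $\langle\epsilon_i,\epsilon_j\rangle=\delta_{ij}-1/K$, this gives $K\mid|G|$, as in \cite{Wu}. The trivial character shows that $|G|$ is a square.

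Suppose that an odd prime $p$ divides $K$. Write $G=P\times G'$ with $P$ the Sylow $p$-subgroup, put $u=\sqrt{|G'|}$, and let $k(y)=u^{-1}\sum_{x\in G'}\epsilon(xy)$ for $y\in P$. By Fourier inversion on $P$, the coordinates of $k(y)$ differ by integers. Hence $k(y)=\sum c_i\epsilon_i$ with $c_i\in\Z$ and $\sum c_i\equiv u\not\equiv0\pmod p$. By Parseval's identity, the mean of $\|k(y)\|^2$ is $1-1/K$. This is the least norm of a nonzero integer combination of the $\epsilon_i$, and only the vectors $\pm\epsilon_i$ attain it. The congruence makes the sign independent of $y$. Thus $k$ defines a partition of $P$ satisfying (\ref{char}), and $K\mid|P|$.
\end{proof}

\subsection{Three combinatorial tools}
\begin{proposition}\label{semi}
Let $\mathcal G\subset\Z^t$ be finite, let $x$ be a combination of $\mathcal G$ with all coefficients positive, and let $C\ge0$. For large $c$, every vector of the lattice $\Z\mathcal G$ within distance $C$ of $cx$ is a sum of elements of $\mathcal G$.
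\end{proposition}
\begin{proof}
Round the coefficients of $cx$ to integers. The remaining difference lies in a finite subset of $\Z\mathcal G$ independent of $c$, so it is corrected by bounded changes of the coefficients.
\end{proof}

\begin{proposition}\label{coins}
For each $C\ge2$ there is $D$ with the following property. Given $s$ and a list of positive integers, call a value \emph{abundant} if it occurs at least $Ds$ times. Suppose that for each value $x>C$ there is an abundant value in $[x/C,x)$. Suppose also that the greatest common divisor $g$ of the abundant values $\le C$ divides all values, and that $gs$ divides the total. Then the list splits into $s$ classes of equal sum.
\end{proposition}
\begin{proof}
Give each class $\lfloor D/2\rfloor$ copies of each abundant value $\le C$. Distribute the rest in decreasing order, always to a class of least sum. After the largest value, the sums differ by at most that value. If they differ by at most $x>C$, then they differ by at most $x'$ once an abundant $x'\in[x/C,x)$ has been distributed. So finally they differ by at most $C$, and each differs from the mean by a multiple of $g$. A fixed B\'ezout relation among the reserved values transfers $g$ from one class to another, and each class needs at most $C$ transfers.
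\end{proof}

\begin{proposition}\label{lines}
Let $X$ be a finite set with a connected covering family of subsets, called lines. Suppose that each line has more than $m$ points and each point is on at most $D$ lines. Let $\tilde X\to X$ have fibres of size $q>2Dm^3$, with $m\mid|\tilde X|$. Suppose that the preimage of each $m$-subset $S$ of a line is partitioned into $q$ \emph{lifts}, each mapping bijectively onto $S$. Then $\tilde X$ is a disjoint union of lifts and $m$-subsets of fibres.
\end{proposition}
\begin{proof}
The constant function $q:X\to\Z_m$ has sum zero. By connectedness, it is a sum of functions of sum zero, one on each line. On a line $x_1,x_2,\dots$, write this function as $\sum c_i(\delta_{x_i}-\delta_{x_{i+1}})$ with $0\le c_i<m$. Let $S_i$ consist of the $m-1$ points that follow $x_{i+1}$ cyclically. Take $S_i\cup\{x_i\}$ exactly $c_i$ times and $S_i\cup\{x_{i+1}\}$ exactly $m-c_i$ times. Each point of $X$ is then covered a number of times congruent to $q$ modulo $m$, and at most $2Dm^2$ times. Choose disjoint lifts of these sets greedily, and divide the rest of each fibre into $m$-sets.
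\end{proof}

\subsection{Complementary families}
A \emph{family of size $K$} on an abelian group $V$ is a list $y_1,\dots,y_K$ of admissible elements of $\R[V]$ with
\begin{equation*}
\frac1K\sum_sy_sy_s^*=\lambda e,
\end{equation*}
where the \emph{level} $\lambda$ is a positive rational number and the \emph{spectrum} $e$ is a nonzero idempotent. Applying the nontrivial characters of $N$ shows that $y_s=ey_s$. The constant coefficient of $e$ is its \emph{mass}. Level times mass is the average size of a support.

We regard a family as a random element, and we may repeat its members or translate each of them. In a product of independent families whose supports multiply without collisions, levels and spectra multiply. Families of the same size and level, with orthogonal spectra and disjoint supports, can be added.

\begin{proposition}\label{noise}
Let $e\in\R[A]$ be an idempotent with rational constant coefficient, where $A$ is abelian. Let $V\to A$ be a surjection of abelian groups whose kernel $V_0$ has sufficiently large order $v$, and let $\tilde e\in E_{V_0}\R[V]$ correspond to $e$. Then $\tilde e+1-E_{V_0}$ is the spectrum of a family, which is full if $m\mid v$.
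\end{proposition}
\begin{proof}
Put $v'=m\lfloor v/m\rfloor$. There is an integer $t\ge cv$, with $c>0$ depending only on $e$, such that each coefficient of $te$ is a sum of $v'$ elements of $N$. Indeed, take $t$ divisible by $m$ times a common denominator, and add multiples of $\sum_gg$. Place these elements at random in the corresponding fibres, independently. The resulting $y$ satisfies $\mathbb E\,yy^*=t^2\tilde e+\nu(1-E_{V_0})$. Comparing constant coefficients shows that $\nu$ is rational and $0\le\nu\le2v|A|<t^2$. The same construction with $t=0$ gives $\nu'(1-E_{V_0})$ with $\nu'>0$. A rational mixture of the two has the required form.
\end{proof}

\begin{proposition}\label{base}
Let $2m\mid v$ and $|V|=4v^2$. For some $D$, there are $|V|$ full families on $V\times V^D$ of level $|V|^{D+2}$ whose spectra form a complete system containing $E_V$. The prime factors of their sizes divide $m!\,v$.
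\end{proposition}
\begin{proof}
Let $|A|=v$. For a partition $\mathcal S$ of $A$ into $m$-sets, let $d(\mathcal S)\in\Z[A]$ be the sum of all quotients of distinct elements in a common part. Put $[h]=h+h^{-1}$, and let $h,h'\ne1$ with $h'\ne h^{\pm1}$. Take a partition with $h,1$ in one part and $h',hh'$ in another. Exchange $h$ with $h'$, or $1$ with $hh'$, or both. The alternating sum of the four values of $d$ is $4([h]-[h'])$. It follows that the lattice generated by the $d(\mathcal S)$ contains $2v(m-1)[h]$ for every $h\neq1$, and hence contains $4v(m-1)(A-1)$. The sum of all $d(\mathcal S)$ is a positive multiple of $A-1$. By Proposition \ref{semi}, for a large power $\kappa_0$ of $2$ there are $\kappa_0(v-1)$ partitions with $\sum d(\mathcal S)=\kappa_0v(m-1)(A-1)$.

Label the parts of these partitions by bijections onto $N$ in all possible ways. This gives $\kappa(v-1)$ full elements with $\sum yy^*=\kappa v^2(1-E_A)$, where the primes of $\kappa$ divide $m!$. The element $A$, repeated $\kappa$ times, gives $\kappa v^2E_A$.

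Write $V=A\times A'$ with $|A'|=4v$, and use the same $\kappa$ for both factors. On $V^{D+1}$, products of these lists give a complete system. A member $e$ that is nontrivial on $i$ copies of $A$ and $j$ copies of $A'$ has a list of size $\kappa^{2D+2}(v-1)^i(4v-1)^j$, with $\sum yy^*=(\kappa|V|)^{2D+2}e$.

Consider the numbers $(v-1)^i(4v-1)^j$ for the members below $1-E_V$. Each value with $2\le i\le D$ or $2\le j\le D$ occurs at least $D$ times, and $v-1$ and $4v-1$ are coprime. For large $D$, Proposition \ref{coins} with $C=(4v)^4$ splits these numbers into $|V|-1$ classes of sum $|V|^D$. Concatenate the lists in each class. For the spectrum $E_V$, multiply $V$ by a random full element on $V^D$.
\end{proof}

For each prime $p$, fix a power $q_p>2m^4$ of $p$ with $m\mid q_p(q_p-1)$.

\begin{proposition}\label{flat}
Let $q=q_p$ and $k\ge1$. On $\F_q^{km+1}$ there are families of size one and level $q^{2km}$ whose spectra form a complete system. One support consists of $q$ cosets of a subgroup of order $q^{km-1}$. There are at least $q^{km}/m$ others, each consisting of $m(q-1)$ cosets of such a subgroup.
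\end{proposition}
\begin{proof}
We first partition $PG(km,q)$, minus a point $P$, into collinear $m$-sets. A collinear $m$-set $S$ lifts along a linear projection as follows. Choose a linear form $\ell$ that vanishes at no point of $S$, and take the collinear sets $\{[x,\ell(x)t]:[x]\in S\}$, where $t$ runs over the kernel.

For $k=1$, project from $P$ onto $PG(m-1,q)$ and apply Proposition \ref{lines} to the affine lines $\{[x+te_i]:t\in\F_q\}$, where the $e_i$ are the unit vectors. Here $D=m$ and $q+\dots+q^m\equiv0\pmod m$. For $k>1$, lift this partition along $\F_q^{km+1}\to\F_q^{m+1}$. The uncovered points form a $PG((k-1)m,q)$, and we use induction.

For each part $S$, take $\sum_{a\in S}\phi(a)a^\perp$ with $\phi:S\to N$ a bijection. This element is admissible, since its coefficient on $S^\perp$ is zero. It equals $q^{km}\sum_{a\in S}\phi(a)(E_{a^\perp}-E)$, where $E$ is the average over the whole space. Together with $P^\perp$, these are the required elements.
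\end{proof}

\section{Orthogonal designs over $N$}
Let $y_s,y_s^*$, $1\le s\le K$, be commuting variables. A \emph{design} of weight $w$ is a square matrix $P$ with entries $0$, $gy_s$ or $gy_s^*$, where $g\in N$, such that
\begin{equation*}
PP^*=\frac wK\Big(\sum_sy_sy_s^*\Big)I.
\end{equation*}
Then $P^*P=PP^*$, and each row and column has $w$ nonzero entries. The design is \emph{full} if it has no zero entry. A \emph{signed design} has coefficients $\pm1$ in place of $g$. An admissible square matrix with $PP^*=wI$ is regarded as a design in one variable. The standard recursion
\begin{equation}\label{cliff}
D_1=(y_1),\qquad D_{s+1}=\begin{pmatrix}D_s&y_{s+1}I\\-y_{s+1}^*I&D_s^*\end{pmatrix}
\end{equation}
gives a signed design $D_K$ of order $\nu=2^{K-1}$ and weight $K$.

Write $D_K=\sum_sD^{(s)}$ according to the variables. Let $H_\nu$ be a real Hadamard matrix, and let $\pi_s$ be distinct translation matrices of $\F_2^j$, where $K\le2^j<2K$. Then
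\begin{equation}\label{dense}
\sum_sD^{(s)}H_\nu\otimes\pi_s
\end{equation}
is a signed design of order $2^j\nu$ and weight $K\nu$.

For a prime power $\ell\equiv-1\pmod m$, label the $\ell+1$ lines of $\F_\ell^2$ through $0$ by $N$, using each label equally often. The element $x=\sum_L\phi(L)L$ satisfies $xx^*=\ell^2-\F_\ell^2$. Bordering its matrix with ones gives a \emph{conference matrix} $C$ of order $\ell^2+1$. It has zero diagonal, entries in $N$ elsewhere, and $CC^*=\ell^2I$.

\begin{proposition}\label{signs}
There are integers $n_*,w_*$, depending only on $N$, with the following property. If there is a signed design of order $\nu$ and weight $w$, then for every large power $Q$ of $2$ there is a design in the same variables of order $n_*Q\nu$ and weight $w_*Qw$.
\end{proposition}
\begin{proof}
Let $\varepsilon_k$ run over the primitive idempotents of $\R$. Choose $g_k\in N$ so that $g_k\varepsilon_k$ has prime order $p_k$, and put $A_k=\Z_2\times\Z_{p_k}$. By Butson's theorem \cite{Butson}, there is a complex Hadamard matrix of order $2p_k$ whose entries are $p_k$-th roots of unity. Let $f_{k,i}:A_k\to\Z_{p_k}$, $1\le i\le2p_k$, be the exponents in its rows.

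Put $A=A_0\times\prod_kA_k$, with $A_0$ a large elementary abelian $2$-group, and view $\R[A]$ in its regular representation. Let $\Delta_{k,i}$ be the diagonal matrix with entries $g_k^{f_{k,i}(x_k)}$, $x\in A$. Let $\sigma_k\in\Q[A_k]$ be the idempotent of a character that is trivial on $\Z_{p_k}$ and nontrivial on $\Z_2$. For fixed $k$, the matrices $\varepsilon_k\Delta_{k,i}^*\sigma_k\Delta_{k,i}$ are orthogonal idempotents with sum $\varepsilon_k$.

Choose orthogonal idempotents $\eta_0,\eta_{k,i}\in\Q[A_0]$ of ranks $2m$ and $m/p_k$, with $\eta_0$ containing the trivial character. Put
\begin{equation*}
e_{k,i}=\varepsilon_k\sigma_k\eta_0+(1-\varepsilon_k)\eta_{k,i},\qquad
e_\infty=1-\eta_0-\sum_{k,i}(1-\varepsilon_k)\eta_{k,i},\qquad\Delta_\infty=I.
\end{equation*}
Each $e_c$ has a rational constant coefficient, and the $\Delta_c^*e_c\Delta_c$ form a complete system.

Let $V=\F^2$ for a large field $\F$ of characteristic $2$. Assign distinct lines $L_c$ through $0$ to the indices $c$, and put $e_c=0$, $\Delta_c=I$ for the remaining lines. Proposition \ref{noise} on $A\times V/L_c$ gives a family on $A\times V$ with spectrum $e_c'=e_cE_V+E_{L_c}-E_V$. The $\Delta_c^*e'_c\Delta_c$ again form a complete system. Let $U$ be the group of elements of order at most $2$ in $A\times V$. Then $e_c'E_U=0$ for all $c$.

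Conjugate the $c$-th family by $\Delta_c$. The resulting admissible matrices $x$, for all $c$, generate a commutative $*$-algebra. After suitable repetitions, $\sum xx^*=w_*I$. Substitute them in (\ref{cliff}). We obtain a block matrix $D$ of total order $n_*$, with blocks $0,\pm x,\pm x^*$ and $DD^*=w_*I$. It remains to remove the signs from $P\otimes D$, where $P$ is the given signed design.

For large $Q$, attach elements $\alpha,\beta\in\F_Q$ to the block rows and block columns so that each nonzero block has sign $(-1)^{\Tr(\alpha\beta)}$. This is possible with linearly independent $\alpha$'s. Fix a linear surjection $\varphi:\F_Q\to U$. Replace a block $\pm yx$, with $x$ a member of the $c$-th family or its adjoint, by the array
\begin{equation}\label{twist}
\big[\,yx\,\Delta_c^*\,\varphi(\beta^2s^2+st+\alpha^2t^2)\,\Delta_c\,\big]_{s,t\in\F_Q}.
\end{equation}
Its coefficients lie in $N\cup\{0\}$. A nontrivial character $\psi$ of $U$ has $\psi(\varphi(\xi))=(-1)^{\Tr(a^2\xi)}$ for some $a=a_\psi\ne0$, and
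\begin{equation*}
\Tr\big(a^2(\beta^2s^2+st+\alpha^2t^2)\big)=\Tr\big((as+\alpha)(at+\beta)\big)+\Tr(\alpha\beta).
\end{equation*}
Let $e_{c,\psi}$ be the $\psi$-component of $e'_c$, and let $\Pi_{a,\alpha}$ be the permutation matrix of $s\mapsto as+\alpha$. Put $H=[(-1)^{\Tr(st)}]$ and
$R_\alpha=\sum_c\sum_{\psi\ne1}\Delta_c^*e_{c,\psi}\Delta_c\otimes\Pi_{a_\psi,\alpha}$.
Then $R_\alpha$ is unitary, and (\ref{twist}) equals $(-1)^{\Tr(\alpha\beta)}yR_\alpha(x\otimes H)R_\beta^*$. So the new matrix is $P\otimes D\otimes H$ multiplied on both sides by unitary matrices.
\end{proof}

A list of subsets is \emph{resolvable} if it splits into partitions of the ground set. A \emph{placement} of a design is obtained by permuting its columns.

\begin{proposition}\label{place}
Let a design have weight $h$ and order $n$, with $4h\mid n$. For every large $r$, there are $r$ placements whose row supports together are resolvable, into $rh$ partitions.
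\end{proposition}
\begin{proof}
Work in the free abelian group on the $h$-subsets, modulo the lattice generated by the partitions. For $x\ne y$, the class of $[S\cup\{x\}]-[S\cup\{y\}]$ is the same for two disjoint $(h-1)$-sets $S$ avoiding $x,y$. Since $n\ge4h$, it is independent of $S$. Hence $[B]=\gamma+\sum_{x\in B}\gamma_x$ for suitable classes $\gamma,\gamma_x$. The sum of the row supports of any placement is therefore $h$ times the class of a partition, which is zero.

The average over all placements is a positive multiple of the sum of all partitions. Run through the placements cyclically and apply Proposition \ref{semi}.
\end{proof}

\begin{proposition}\label{square}
Suppose that the row supports of a design $P$ of weight $w$ are resolved into $w$ partitions with $k$ parts each, where $2k\mid w$. If at most $w/(2k)$ distinct partitions occur, then there is a full design of order $w^2$ in the same variables.
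\end{proposition}
\begin{proof}
Put $s=w/k$. Divide the partitions into groups of size $k$, indexed by $\Z_s$, so that each group of even index consists of equal partitions. Let $f^{(c)}_{ij}$ be the row for part $j$ of partition $i$ in group $c$, numbering equal partitions alike. Let $\bar f^{(c)}_{ij}$ be this row with all variables set to $1$. Define the block
\begin{equation*}
H_{ab}=\sum_{i,j}\big(\bar f^{(a+b)}_{ij}\big)^*f^{(a+b+1)}_{ji},\qquad a,b\in\Z_s.
\end{equation*}
One of the two groups has even index, so the supports of the summands are rectangles that tile the block. Also $H=(I_s\otimes P(1))^*\Pi(I_s\otimes P)$ for a permutation matrix $\Pi$. Thus $H$ is a full design.
\end{proof}

\begin{theorem}\label{designs}
There is a generalized Hadamard matrix over $N$ of an order $n_0$ divisible by $2mn_*$. For every $K$, there is a full design in $K$ variables whose order has only prime factors dividing $n_0w_*K$.
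\end{theorem}
\begin{proof}
\emph{Step 1: an orthogonal basis with large supports.} Put $\rho=w_*/(2n_*)$ and fix a multiple $v\ge2m/\rho$ of $m$. Let $L_0$ be the all-one row of length $v$ and $L_1=[I_{v-1}\mid-\mathbf1^{\top}]$, so that $L_0L_1^*=0$. For each map $x:\Z_{v-1}\cup\{\infty\}\to N$ taking all values equally often, let $Y_x=[x(j-i)]$. Then $Y_xL_1$ and $Y_x^*L_1$ are full, the $Y_x$ commute with $L_1L_1^*$, and $\sum_xY_xY_x^*L_1L_1^*$ is scalar. With $L_0$ we associate the single matrix $(1)$. Define $L_0',L_1'$ and their matrices in the same way, with $m$ in place of $v$.

Let $C$ be a conference matrix of large order $r$. The matrices $C+gI$, $g\in N$, are full, generate a commutative $*$-algebra, and satisfy $\sum_g(C+gI)(C+gI)^*=mrI$. For $a,b\in\{0,1\}$, take the Kronecker products of the three kinds of matrices belonging to $L_{ab}=L_a\otimes L'_b\otimes I_r$. After repetitions, there are $K$ products in each case, with $K$ independent of $r$.

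By (\ref{dense}) and Proposition \ref{signs}, there is a design in $K$ variables of order $\nu$ and weight $w\ge\rho\nu$. Let $P$ be the direct sum of $4w$ copies, with row supports $B_i\subset[n]$, where $n=4w\nu$. Substitute the products in $P$ and multiply on the right by $I\otimes L_{ab}$. This gives an admissible matrix $P_{ab}$ with orthogonal rows, supported on the sets $B_i\times[vm]\times[r]$.

Fix another conference matrix $C'$ of order $q+1\ge v$, large enough for Proposition \ref{place}, with resulting placements $\pi_x$, $x\in[q+1]$. Put $\Omega_0=[n]\times[q+1]$. For each $x$, apply $\pi_x$ to the block columns of $P_{ab}$. Tensor its rows with row $x$ of $C'$ if $a=1$, and with row $x$ of $I$ if $a=0$. In $\Omega_0$ their supports are the \emph{long tiles} $\pi_xB_i\times([q+1]\setminus\{x\})$ and the \emph{short tiles} $\pi_xB_i\times\{x\}$, respectively.

Put a copy of these vectors on every horizontal line of $\Omega_0\times\Omega_0$ if $b=0$, and on every vertical line if $b=1$. All vectors obtained are orthogonal, and by counting they form a basis. Thus, with $\Omega=\Omega_0^2\times[vm]$, there is a list $\mathcal B$ of subsets of $\Omega$, independent of $r$, such that the basis has $r$ vectors with support $B\times[r]$ for each $B\in\mathcal B$.

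\emph{Step 2: the weighting $B\mapsto1/|B|$ on $\mathcal B$ is a nonnegative rational combination of partitions.} Adding over equal sets, a long tile has weight $\mu_b\alpha$ and a short tile has weight $\mu_b(\alpha+\beta)$. Here
\begin{equation*}
\mu_0=\frac1m,\qquad\mu_1=1-\frac1m,\qquad\alpha=\frac{1-1/v}{wq},\qquad\beta=\frac1{vw}-\alpha\ge0.
\end{equation*}
The resolution of the $\pi_xB_i$ gives $(q+1)w$ partitions $\mathcal C$ of $\Omega_0$, which use every long and short tile once. Give each weight $\alpha$, for a total of at least $1/2$. The short tiles also split into $\nu$ packings $\mathcal T$, each taking one row from every copy of the design for every $x$. Give each weight $\beta$, for a total of at most $1/(\rho v)\le1/(2m)$.

For each $\mathcal T$, put $\mathcal T$ on every vertical line, and put a uniformly random $\mathcal C$ on all horizontal lines that remain uncovered. Give this mixture of partitions weight $\mu_1\beta$. Do the same with the directions exchanged and weight $\mu_0\beta$. This accounts for the terms in $\beta$. Every point of $\Omega_0$ lies in exactly $w$ of the packings, so the $\mathcal C$'s are used uniformly in each direction. They are used with total weight at most $\mu_{1-b}/(2m)\le\mu_b/2$ in direction $b$. Partitions that use only one direction supply the remaining weight.

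\emph{Step 3: equal weights.} By Step 2, there is a list of $T$ partitions in which each $B\in\mathcal B$ occurs $T/|B|$ times. Put $k=2^{T+2}n_*|\Omega|$. By Paley's construction and Dirichlet's theorem, there is a real Hadamard matrix of an order $\eta$ divisible by $2kmn_*$.

By (\ref{cliff}), real weighing matrices of order $4T2^T$ and weight $T/|B|$ exist. Tensor them with this Hadamard matrix, apply Proposition \ref{signs} with a common $Q$, and take $w_*$ copies. With $h=w_*Q\eta$, we obtain matrices $R_B$ over $N$ of weight $hT/|B|$ and common order $4T2^Tn_*h$.

For large $r$, tensor the $r$ vectors belonging to $B$ with the rows of the $r$ placements of $R_B$ given by Proposition \ref{place}. The result is a square admissible matrix with orthogonal rows and weight $hTr$. The rows coming from $B$ are resolved into $rhT/|B|$ partitions of the part lying over $B$. Combine these according to the list of $T$ partitions, repeated $rh$ times. We obtain a resolution with $k$ parts in each partition, and the number of distinct partitions is bounded independently of $r$. Proposition \ref{square} gives a generalized Hadamard matrix of order $n_0=(hTr)^2$.

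\emph{Step 4: designs.} Apply Proposition \ref{signs} to (\ref{dense}) for the given $K$, obtaining weight $h$, and take $4h$ copies. Let $r$ be a large power of $n_0$. Tensor the $r$ rows of a generalized Hadamard matrix of order $r$ with the $r$ placements from Proposition \ref{place}. Proposition \ref{square} applies, since the number of parts has only prime factors dividing $2n_*$. It gives a full design of order $(hr)^2$.
\end{proof}

\section{Construction of perfect nonlinear functions}
\begin{theorem}\label{main}
For every finite abelian group $N$, there are a nontrivial finite abelian-by-cyclic group $G$ and a perfect nonlinear function $G\to N$.
\end{theorem}

The group will be $(V^d\rtimes Z)\times T$, with $Z$ cyclic. If a spectrum has $n$ orthogonal conjugates under $Z$, a design of order $n$ turns its family into single flat elements. This requires families whose size is bounded before $n$ and $Z$ are chosen. The trivial character has no such conjugates and is treated last.

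\subsection{Families of bounded size}
For each prime $p\mid n_0$, let $Q_p$ be the $p$-part of $n_0^a$, where $a$ is large. Let $\cO_p$ be the Galois ring of characteristic $p^m$ with residue field $\F_{Q_p}$, and let $L=\prod_p\cO_p$. Fix a surjection $\theta_0:\widehat L\to N$. For a homomorphism $\theta:A\to N$, write $e_\theta=|A|^{-1}\sum_x\theta(x)x$. By Proposition \ref{noise}, there is a full family $y^\circ$ on $\widehat L$ with spectrum $1-E_{\widehat L}-e_{\theta_0}$.

Let $\cP$ be the set of primes occurring in $m!\,n_0w_*(q_2-1)\prod_p(Q_p-1)$ or in the size or level of $y^\circ$. A positive rational number is \emph{smooth} if it involves only primes in $\cP$. Put $\pi=\prod_{p\in\cP}p$ and $\omega=\prod_{p\in\cP}q_p$. Call an integer \emph{round} if it has the form $\prod_{p\in\cP}q_p^{2mk_p}$ with all $k_p\ge1$.

For each $p\in\cP$, apply Proposition \ref{base} with $v=2mp$ and concatenate its families in $p$ equal groups. This gives $p$ full families of equal level whose spectra form a complete system. Let $K_1$ be a common multiple of their sizes and of all $m^p$, chosen smooth and divisible by $\pi$. By Theorem \ref{designs} and Kronecker products with generalized Hadamard matrices, there is a full design $P_1$ in $K_1$ variables whose order $n_1$ is round and divisible by $4m$.

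Call an integer \emph{white} if it equals $n_0^in_1^jx$, where $x$ is a smooth integer with at most $j$ prime factors, counted with multiplicity. For every smooth integer $x$, the number $n_1^J/x$ is white as soon as $J$ exceeds a constant times $\log x$.

\begin{proposition}\label{bounded}
$\mathrm{(i)}$ If $A_0\le A$ are abelian groups and $|A:A_0|$ is white, then there is a family of size $n_0n_1$ and spectrum $1$ whose supports are transversals of $A_0$.

$\mathrm{(ii)}$ For every smooth integer $c$, there are $c$ full families of size $n_1$ and equal level whose spectra form a complete system, on a group of smooth order $c^{O(1)}$.
\end{proposition}
We call these \emph{white families} and \emph{$c$ labels}, respectively.
\begin{proof}
Let $y^{(l)}$ be families of size $K_1$, level $\lambda_l$ and spectrum $e_l$. Let $D_l$ be diagonal matrices listing $n_1$ group elements. The entries of the row
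\begin{equation}\label{golay}
\mathbf1\,D_1P_1(y^{(1)})D_2P_1(y^{(2)})\cdots D_jP_1(y^{(j)})
\end{equation}
satisfy the equation of a family of size $n_1$, level $\prod n_1\lambda_l$ and spectrum $\prod e_l$. For (ii), write $c$ as a product of primes, use the systems above on separate direct factors, and let each $D_l$ list a further factor.

For (i) with $i=0$, choose a chain from $A$ down to $A_0$ whose first $j$ indices are $n_1$ and whose other indices are prime. Let the $D_l$ list transversals for the first $j$ steps. Let the $y^{(l)}$ be uniformly random $N$-valued functions on transversals for the other steps, or the constant $1$ when no step is left. The inverse of a transversal is a transversal, so the supports in (\ref{golay}) are transversals of $A_0$. Steps of index $n_0$ are treated in the same way, with a generalized Hadamard matrix in place of $P_1$. The product of the two families proves (i).
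\end{proof}

\subsection{Spectra with long orbits}
\begin{proposition}\label{block}
There are a smooth integer $K_0$ and a constant $c_0$ with the following property. For every smooth integer $n\ge2$ and every $c>0$, there are a cyclic group $Z=\langle z\rangle$ of order $n^t$, an abelian group $V$ on which $Z$ acts, an invariant subgroup $W$ of index $b$, and an invariant set $\Theta$ of $r$ homomorphisms $W\to N$, such that the following hold.

$\mathrm{(i)}$ $|V|$ is a power of $n_0$, $r\ge2b^c$, and the $2$-part of $|W|$ is at least $|W|^{1/c_0}$.

$\mathrm{(ii)}$ $\Theta$ contains the trivial homomorphism, $Z$ acts freely on the others, and the $e_\theta$ are orthogonal.

$\mathrm{(iii)}$ On $V\times A$, for some group $A$ of smooth order, there are full families of size $K_0$ and a common smooth level. The reciprocal of their common mass is a multiple of $|W|$. If $e_\alpha$ are their spectra, then the $z^je_\alpha z^{-j}$, $0\le j<n$, are orthogonal with sum $1-\sum_{\theta\in\Theta}e_\theta$.
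\end{proposition}
\begin{proof}
\emph{Step 1: the groups.} For $p\mid n_0$, put $M'_p=\F_{Q_p}[Z]^g$ and $M''_p=\cO_p[Z]$, where $g$ is a large constant. Let $V=V'\times V''$ be the dual of $M=\prod M_p'\times\prod M_p''$. In each module, a \emph{class} is the set of generators of a nonzero cyclic submodule over $\F_{Q_p}$ or $\cO_p$. A class has the form $X=A_1\setminus A_0$ with $|A_1:A_0|=Q_p$.

Let $B'_p$ and $B''_p$ be the submodules generated by the classes whose orbit length is not divisible by $n$. Such a class is fixed by the subgroup of $Z$ of order $\ell^{t-1}$, for some prime $\ell\mid n$. It therefore lies in an eigenmodule of a generator of that subgroup. The number of these eigenmodules is bounded independently of $t$. Hence $|B'_p|=|M'_p|^{o(1)}$ and $|B''_p|=|M''_p|^{o(1)}$ as $t\to\infty$. Let $B=B'\times B''$ be the product of these submodules, and put $W=B^\perp$, so that $b=|B|$. By the choice of $g$, we have $|M'_p:B'_p|>2|V''|$ for all $p$.

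Consider the socle of $M''_p$, a copy of $\F_{Q_p}[Z]$, modulo its intersection with $B''_p$. An eigenspace of a nonidentity element of $Z$ on $\F_{Q_p}[Z]$ has dimension at most $|Z|/2$. So almost all lines of this quotient have free orbits. We can therefore choose $r-1\ge2^{|Z|/2}$ free cyclic submodules of $M''_p$, permuted freely by $Z$, whose socles give distinct lines of the quotient. Any two of them are independent modulo $B''_p$.

Taking products over $p$ gives $r-1$ copies $L_\theta$ of $L$, permuted freely by $Z$. Transporting $\theta_0$ equivariantly gives homomorphisms $\theta:W\to N$. Together with the trivial one, they satisfy (ii). For large $t$, (i) holds as well.

\emph{Step 2: decompositions of the remaining spectrum.} We identify a rational idempotent with its set of characters. For each $p\mid n_0$, order the primes with $p$ first. Then $1-\sum e_\theta$ is the sum of a set $\mathcal U_p$ of orthogonal idempotents of the following kinds.
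\begin{itemize}
\item[(a)] A class in $M'_p\setminus B'_p$, times all other factors of $M$.
\item[(b)] For $p'\ne p$, a class in $M'_{p'}\setminus B'_{p'}$, times $B'_{p''}$ for the primes $p''$ before $p'$, times all other factors.
\item[(c)] $B'\times\prod_{p'}X_{p'}$, where each $X_{p'}$ is $B''_{p'}$ or a class outside it, and the product lies in no $L_\theta+B$.
\item[(d)] The idempotent of $(L_\theta+B)\setminus B$, minus $e_\theta$.
\end{itemize}
Each is the spectrum of a family with supports of constant smooth size. For a subgroup $A_0$ of characters, use $A_0^\perp$. For a class $A_1\setminus A_0$, identify $A_0^\perp/A_1^\perp$ with $\F_{Q_p}$. Take an $m$-subset $S$ with a bijection onto $N$, multiply $S$ by a random nonzero scalar, and pull back to $A_0^\perp$. Products give (a)--(c), and $y^\circ$ gives (d). All levels $\lambda_e$ are smooth, and the sizes divide a smooth number independent of $n$ and $t$.

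Every orbit of these idempotents has length divisible by $n$. Choose \emph{leaders} so that their conjugates under $1,z,\dots,z^{n-1}$ give each idempotent once. In (a) and (b), do so by choosing leaders among the classes. From now on, we use only leaders.

\emph{Step 3: tilings.} A \emph{tiling} is a list of these families, with repetitions and translations allowed, whose supports partition $V$ for every outcome. Let $U=\prod_p\F_{Q_p}$, and call an $m$-subset of a line in direction $p$ a $p$-tile. By Proposition \ref{lines}, for each $p$ there is a partition of $U$ into tiles that contains a slab $S\times\prod_{p'\ne p}\F_{Q_{p'}}$ made of $p$-tiles. For any $p'\neq p$, we may replace $m$ tiles of this slab by $m$ $p'$-tiles.

Choose a leading class for each prime. These classes define a surjection $V'\to U$. Scale one of the above partitions randomly in each coordinate and pull it back. This tiles $V'$ by families of kind (a), and we repeat it over every point of $V''$. Call all tilings obtained in this way \emph{basic}.

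For $e$ of kind (b), translates of its family fill the preimage of a $p'$-slab exactly. So $e$ occurs in a tiling whose other members have kind (a). For $e$ of kind (c) or (d), translates fill $V'\times S''$, where $S''\subset V''$ has constant size. We tile $V'$ as above over each remaining point of $V''$. In both cases, $e$ covers a smooth fraction of $V$, at least $1/|V''|$. We call these tilings \emph{special}, allowing all choices of the classes not determined by $e$.

Represent a tiling by the vector of the numbers of points covered by each $e$. The replacement of tiles in a slab moves a smooth number of points between any two classes belonging to different primes. Hence the basic and special tilings generate a lattice of full rank and smooth index.

For $x=(x_p)$, let $\tau(x)$ be the vector whose $e$-th coordinate is the mass of $e$ times $\sum_{p:\,e\in\mathcal U_p}x_p$. We claim that $\tau(x)$ is a combination of all these tilings with positive coefficients, for some positive $x$.

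In $\mathcal U_p$, the leaders of kind (a) have total mass $\beta_p\ge1/(2n)$. The other leaders have total mass $|B'_p|/(n|M'_p|)<1/(2n|V''|)$ or less. Cover the latter by special tilings, averaging over the free choices of classes. This uses a mass $\epsilon_{pp'}$ of kind (a) for the prime $p'$, spread uniformly over its leading classes, and $\sum_{p'}\epsilon_{pp'}<\beta_p$. The average of all basic tilings uses masses $\gamma_{p'}>0$, also spread uniformly. The system
\begin{equation*}
x_{p'}\beta_{p'}=\gamma_{p'}+\sum_px_p\epsilon_{pp'}
\end{equation*}
has a positive solution, by the Neumann series. This proves the claim.

The property in the claim is open in $x$. So we may assume that $\sum x_p=1$ and that the $x_p$ have smooth denominators. By Proposition \ref{semi}, for a large smooth multiple $\Lambda$ of $|V||W|$, the vector $\Lambda\tau(x)$ is a sum of tilings. In these tilings, $e$ occurs $\Lambda\lambda_e^{-1}\sum_{p:\,e\in\mathcal U_p}x_p$ times.

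\emph{Step 4: full families.} Choose a power $\lambda$ of $n_1$ such that all $\lambda/\lambda_e$ are white. Choose a smooth $k$ divisible by these numbers, such that $c'=\Lambda k/\lambda$ and all $c'x_p$ are integers. In each tiling, replace a member of level $\lambda_e$ by $k\lambda_e/\lambda$ copies. Multiply them by white families on the cosets of a subgroup of order $\lambda/\lambda_e$ in a group of order $k$.

All members now have level $\lambda$, and $e$ occurs $c'\sum_{p:\,e\in\mathcal U_p}x_p$ times. Take $c'$ labels and assign $c'x_p$ of them to each $p$. Multiply the copies of $e$ by the distinct labels assigned to the primes with $e\in\mathcal U_p$. All spectra are now orthogonal. The sum over each tiling is a full family of mass $|V|/\Lambda$, and (iii) follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\begin{proof}
\emph{Step 1: parameters.} Apply Proposition \ref{base} to a group $V_*$ of order $n_1^2$. It gives families of smooth size $K_2$ on $V_*\times V_*^D$. Let $K=K_0K_2(n_0n_1)^4$, which is a multiple of the size of every family below. By Theorem \ref{designs} and Kronecker products, there is a full design in $K$ variables whose order $n$ is round and divisible by $\pi^4\omega^2|V_*|^D$. When a family $y$ is substituted in it, we write $y_{j\rho}$, $0\le j,\rho<n$, for the entries. Thus
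\begin{equation}\label{cols}
\sum_jy_{j\rho}^*y_{j\rho'}=n\lambda e\,\delta_{\rho\rho'}
\end{equation}
if $y$ has level $\lambda$ and spectrum $e$.

Apply Proposition \ref{block} with this $n$ and a large $c$, and let $\lambda_0$ be the level in (iii). Let $d$ be large, let $Z$ act diagonally on $V^d$, and put
\begin{equation*}
G_0=V^d\rtimes Z,\qquad\bar G=G_0/W^d,\qquad s=|\bar G|=b^d|Z|,\qquad u=|Z|/n.
\end{equation*}
Let $i=\lceil c_1\log(s\lambda_0)\rceil$, and define
\begin{equation*}
\gamma=|V_*|^{i+D},\qquad w=n|V_*|^{2i+D}.
\end{equation*}
Here $c_1$ is a large constant, independent of $c$ and $d$. It ensures that $s\mid n_1^i$. It also ensures that each quotient below of a power $n_1^J$, $J\ge i$, by a smooth integer of size $(s\lambda_0)^{O(1)}$ is white. The number $w$ is round, and $\pi^2\gamma$ divides $\sqrt w/\omega$.

Let $T=T_0\times T'$ be abelian with $|T_0|=w/s$ and $|T'|=|W|^d$, and put $G=G_0\times T$. Then $|G|=|W|^{2d}w$. We construct admissible elements $F_\alpha\in\R[G]$ whose supports partition $G$, such that
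\begin{equation}\label{goal}
F_\alpha^*F_\beta=0\quad(\alpha\ne\beta),\qquad\sum_\alpha F_\alpha^*F_\alpha=|G|.
\end{equation}
Their sum is full and proves the theorem. Multiplying an $F_\alpha$ by an element of $T$ does not affect (\ref{goal}).

Fix a chain $T'=T'_0>T'_1>\dots>T'_d=1$ with indices $|W|$. We call the cosets of $T_0$ in $T$ \emph{slots}. Let $j_0$ be the largest index such that the Sylow $2$-subgroup $S_2$ of $T'_{j_0}$ has order greater than $2w^6$. We have $w\le C\,b^{c_2d}$, where $C$ is independent of $d$ and $c_2$ is independent of $c$ and $d$. By Proposition \ref{block}(i), first choosing $c$ and then $d$ large ensures that $j_0$ exists and
\begin{equation}\label{room}
|T'_{j_0}|\le r^d.
\end{equation}

Put $\nu=\sum_{\theta\in\Theta}e_\theta$. On $V^d$ we have the $Z$-invariant decomposition
\begin{equation}\label{depths}
1=\sum_{j=1}^d\nu^{\otimes(j-1)}\otimes(1-\nu)\otimes1+\sum_{\theta\in\Theta^d}e_\theta.
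\end{equation}
The element $|W|^de_\theta$ is admissible with support $W^d$. The group $Z$ acts freely on the nontrivial $\theta\in\Theta^d$. Choose leaders among them as before, $u$ in each orbit.

\emph{Step 2: elements that are full on $G_0$.} Suppose that some families have spectra $e_\alpha$ such that the $z^je_\alpha z^{-j}$, $0\le j<n$, are orthogonal with a $Z$-invariant sum $e$. Multiply them by $u$ labels. Suppose that the resulting families $y^{\alpha,t}$, $0\le t<u$, have level $|G|/n$ and are full on $V^d\times\Delta$, where $\Delta\le T$. Put
\begin{equation}\label{flatten}
F_{\alpha,\rho}=\sum_{t<u}\sum_{j<n}z^j\,y^{\alpha,t}_{j\rho}\,z^{nt-\rho}.
\end{equation}
This element has support $G_0\times\Delta$. In $F_{\alpha,\rho}^*F_{\alpha',\rho'}$, only terms with equal $\alpha$, $t$ and $j$ survive. By (\ref{cols}), distinct elements are orthogonal in the sense of (\ref{goal}), and $\sum F_{\alpha,\rho}^*F_{\alpha,\rho}=|G|e$.

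Apply this to the $j$-th term of (\ref{depths}). On the first $j-1$ copies of $V$, use the elements $|W|e_\theta$. On the $j$-th copy, use Proposition \ref{block}(iii). Let $\lambda_u$ be the level of the $u$ labels. Multiply by a white family with supports of size
\begin{equation*}
|V|^{2(d-j+1)}\cdot\frac{w}{n\lambda_0\lambda_ub^{2(d-j+1)}}.
\end{equation*}
We take these supports to be transversals of $W^{j-1}$ in the product of the other $d-1$ copies of $V$ and an auxiliary group. The level is then $|G|/n$. By the assertion on masses in Proposition \ref{block}, the product $\Delta$ of all auxiliary groups has order dividing $|T|/|W|^j$. We may therefore regard $\Delta$ as a subgroup of $T_0T'_j$.

After translation, the elements for the $j$-th term fill $G_0$ times any prescribed $r^{j-1}(|W|-r)$ cosets of $T_0T'_j$. Place them in the order $j=1,\dots,d$. After stage $j$, there remain $r^j$ cosets of $T_0T'_j$. By (\ref{room}), we can arrange that the final $r^d$ slots include all slots in $T_0T'_{j_0}$.

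The same construction applies to any orbit of nontrivial $\theta\in\Theta^d$, with a white family on supports of size $w/(n\lambda_u)$. It gives $|Z|$ elements, each filling $G_0$ times one slot. So it remains to treat the trivial $\theta$ together with some whole orbits, in such a way that the supports fill $G_0$ times a set of slots in $T_0S_2$. By counting, the remaining orbits then fill the remaining slots exactly.

All further supports are unions of cosets of $W^d$. We view them as subsets of $\bar G\times T$.

\emph{Step 3: the trivial homomorphism.} Take products over $p\in\cP$ of the elements in Proposition \ref{flat}. This gives admissible elements $R_\beta\in\R[T_0]$ of level $w$ whose spectra form a complete system. Each support is a union of cosets of a subgroup of order $\sqrt w/\omega$. The numbers of cosets are products of factors $q_p$ or $m(q_p-1)$, and their total is $\omega\sqrt w$.

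Apart from the single number $\omega$, each of these values occurs at least $2^i/m$ times. The greatest common divisor of these frequent values divides $\omega$. To see this at a prime $p\in\cP$, use the product whose only factor of the second kind is at $p$. At primes outside $\cP$, use the one for $p=2$.

By Proposition \ref{coins}, we can assign an element $g_\beta\in\bar G$ to each $R_\beta$ so that the supports assigned to each $g$ have total size $w/s=|T_0|$. The elements $W^dg_\beta R_\beta$ satisfy the relations (\ref{goal}) for the spectrum $E_{W^d}$. Translate them into distinct slots. Their supports have the right sizes to fill $\bar G$ times one slot, but not the right shapes. We correct this using other orbits.

\emph{Step 4: bundles.} Let $\Gamma\le T_0$ have order $\gamma$, and identify it with $V_*^i\times V_*^D$. There are families of level $w/n$, whose spectra form a complete system, each full on a subgroup of $T_0$ and one of them full on $\Gamma$. We call that one the \emph{core}.

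To construct them, let $1\le l\le i$. Multiply the subgroup $V_*^{l-1}$ by a family of Proposition \ref{base} on the $l$-th factor and $V_*^D$, allowing the spectrum $E_{V_*}$ only for $l=i$. The level is $|V_*|^{2l+D}$, and the families with $l=i$ are full on $\Gamma$. For $l>i/2$, multiply by a white family on a further factor of order $|V_*|^{2(i-l)}$. For $l\le i/2$, multiply by $s$ labels and then by a white family that brings the level to $w/n$. In both cases, the order of the supporting group divides $w/s$, so we may take it inside $T_0$.

For each orbit that we use, fix an integer $t\in[0,u)$. A \emph{bundle of type $\Gamma$} consists of $ub^d$ leaders, one for each pair $(t,x)$, where $x$ runs over a transversal of $W^d$ in $V^d$ and the leader lies in an orbit numbered $t$. The elements $g=xz^{nt-\rho}$, $0\le\rho<n$, then run over $\bar G$. For each of the above families $y$, with support $\Gamma_y$, choose any $k_j,\kappa_g\in T$ and form
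\begin{equation}\label{bundle}
\sum_{j<n}z^jk_j\,|W|^de_\theta\,y_{j\rho}\,g\,\kappa_g,
\end{equation}
where $\theta$ is the leader belonging to $(t,x)$.

As in Step 2, these elements are orthogonal. If the bundles use whole orbits, then their products $F^*F$ add up to $|G|$ times the sum of the $e_\theta$ in those orbits. This can be arranged whenever the number of bundles is divisible by $u$.

For fixed $y$, the supports in (\ref{bundle}) are made of the sets $\{z^jg\}\times k_j\kappa_g\Gamma_y$. If all $\kappa_g=1$, we call the placement \emph{straight}. It then covers $\bar G$ times $n$ cosets of $\Gamma_y$, which we may choose freely.

\emph{Step 5: moving a coset.} Let $\Gamma<\Gamma'\le T_0$ with $|\Gamma':\Gamma|=\pi$. Let $X$ be a coset of $\Gamma'$ in $T_0S_2$, let $g\in\bar G$, and let $\kappa\in T_0S_2\setminus T_0$. The order $e$ of $\kappa$ modulo $\Gamma$ divides $\pi$. Divide $X$ into groups of $e$ cosets of $\Gamma$.

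For each group, take $e$ straight cores, numbered by $0\le l<e$. Let $k_0^{(l)}\Gamma$ run over the group. For $1\le j<n$, put $k_j^{(l)}=\kappa^lk_j$, where each $k_j$ lies in a new pair of slots exchanged by $\kappa$. Now change $\kappa_g$ from $1$ to $\kappa$ in all these cores, for this one $g$.

For $j\ge1$, the sets $\{z^jg\}\times\kappa^lk_j\Gamma$ are permuted among themselves. So the only change in the covered set is that $\{g\}\times X$ is vacated and $\{g\}\times\kappa X$ is occupied.

Fix a subgroup $\Delta^*\le T_0$ of order $\pi^2\gamma$. The support of each $R_\beta$ is a union of cosets of a subgroup $\Delta$ of this order. Exchanging basis vectors gives a chain of fewer than $w$ such subgroups from $\Delta$ to $\Delta^*$, in which consecutive members share a subgroup $\Gamma'$ of order $\pi\gamma$. Follow this chain, making at least one step. At each step, move all $\Gamma'$-cosets of the current set into a new slot, and arrange them there as cosets of the next subgroup. In the last step, move them into one slot common to all $\beta$. By Step 3, we can arrange that they tile $\bar G$ times that slot.

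Every other slot involved is either the source of one step or an auxiliary slot. It is associated with a single type $\Gamma$. Fill its unused $\Gamma$-cosets with further straight cores of that type. Before the changes of the $\kappa_g$, these slots are exactly covered by cores. After the changes, each vacated set is occupied by the set arriving from the previous step, or by the element from Step 3.

Finally, increase the number of bundles of each type to a multiple of $u|T_0|$. The surplus cores, and all other families of the bundles, then fill whole slots by straight placements.

The moves use at most $w^2$ bundles and at most $3w^3$ slots. The filling and rounding bring the total to at most $4w^4$ bundles. Each bundle accounts for $s$ elements of $\Theta^d$ and $s$ slots. So fewer than $w^6$ elements and slots are used. By (\ref{room}), enough orbits are available. Since $|S_2|>2w^6$, all the new slots and pairs of slots can be chosen in $T_0S_2$. This completes the construction of the $F_\alpha$.

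The group $V^d\times T$ is abelian and normal in $G$, with cyclic quotient $Z$.
\end{proof}

\begin{corollary}
For every finite abelian group $N$ of order $m\geq2$, there is a finite metabelian group $G$ with the following properties.

$\mathrm{(i)}$ $G\times N$ contains a $(|G|,m,|G|,|G|/m)$ difference set relative to $N$.

$\mathrm{(ii)}$ There is a generalized Hadamard matrix over $N$ that is developed over $G$.
\end{corollary}
\begin{proof}
With $f$ as in Theorem \ref{main}, take the graph of $f$ and the matrix $[f(xy^{-1})]_{x,y\in G}$.
\end{proof}

\section{Conclusion}
We proved that every finite abelian group is the range of a perfect nonlinear function. Hence perfect nonlinearity places no restriction on the number of cells, and the forbidden subgroup of a semiregular relative difference set need not be a $p$-group. The prime power depth of bent partitions depends on their additional structure.

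The following questions remain open.
\begin{itemize}
\item Is there a perfect nonlinear function from an abelian group onto $\Z_6$?
\item Does some nonabelian group have a partition into six cells for which every balanced labelling by $\F_2$ is bent? Is every nonabelian group the range of a perfect nonlinear function?
\item Our groups are enormous. What is the least order of a nontrivial group with a perfect nonlinear function onto $\Z_6$?
\end{itemize}

\begin{thebibliography}{99}
\bibitem{AM} N. Anbar and W. Meidl, ``Bent partitions,'' \emph{Des. Codes Cryptogr.}, vol. 90, pp. 1081--1101, 2022.
\bibitem{BJS} A. Blokhuis, D. Jungnickel, and B. Schmidt, ``Proof of the prime power conjecture for projective planes of order $n$ with abelian collineation groups of order $n^2$,'' \emph{Proc. Amer. Math. Soc.}, vol. 130, pp. 1473--1476, 2002.
\bibitem{Butson} A. T. Butson, ``Generalized Hadamard matrices,'' \emph{Proc. Amer. Math. Soc.}, vol. 13, pp. 894--898, 1962.
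\bibitem{Craigen} R. Craigen, ``Signed groups, sequences, and the asymptotic existence of Hadamard matrices,'' \emph{J. Combin. Theory Ser. A}, vol. 71, pp. 241--254, 1995.
\bibitem{DJ} J. A. Davis and J. Jedwab, ``A unifying construction for difference sets,'' \emph{J. Combin. Theory Ser. A}, vol. 80, pp. 13--78, 1997.
\bibitem{DJM} J. A. Davis, J. Jedwab, and M. Mowbray, ``New families of semi-regular relative difference sets,'' \emph{Des. Codes Cryptogr.}, vol. 13, pp. 131--146, 1998.
\bibitem{dLD} W. de Launey and J. E. Dawson, ``An asymptotic result on the existence of generalised Hadamard matrices,'' \emph{J. Combin. Theory Ser. A}, vol. 65, pp. 158--163, 1994.
\bibitem{Dillon} J. F. Dillon, \emph{Elementary Hadamard Difference Sets}, Ph.D. thesis, University of Maryland, 1974.
\bibitem{Dita} P. Di\c{t}\u{a}, ``Some results on the parametrization of complex Hadamard matrices,'' \emph{J. Phys. A}, vol. 37, pp. 5355--5374, 2004.
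\bibitem{FX} T. Feng and Q. Xiang, ``Semi-regular relative difference sets with large forbidden subgroups,'' \emph{J. Combin. Theory Ser. A}, vol. 115, pp. 1456--1473, 2008.
\bibitem{GLT} V. Gruslys, I. Leader, and T. S. Tan, ``Tiling with arbitrary tiles,'' \emph{Proc. London Math. Soc.}, vol. 112, pp. 1019--1039, 2016.
\bibitem{Hiramine} Y. Hiramine, ``On Butson Hadamard matrices and an extension of difference matrices,'' \emph{RIMS K\^oky\^uroku}, no. 1844.
\bibitem{Horadam} K. J. Horadam, \emph{Hadamard Matrices and Their Applications}. Princeton University Press, 2007.
\bibitem{Kido} H. Kido, ``On generalized Hadamard matrices $GH(q,q)$'s and $GH(q,q^2)$'s,'' arXiv:1309.1851, 2013.
\bibitem{Schmidt} B. Schmidt, ``A survey of group invariant Butson matrices and their relation to generalized bent functions and various other objects,'' in \emph{Combinatorics and Finite Fields}. De Gruyter, 2019.
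\bibitem{Seberry} J. Seberry Wallis, ``On the existence of Hadamard matrices,'' \emph{J. Combin. Theory Ser. A}, vol. 21, pp. 188--195, 1976.
\bibitem{Turyn} R. J. Turyn, ``Hadamard matrices, Baumert--Hall units, four-symbol sequences, pulse compression, and surface wave encodings,'' \emph{J. Combin. Theory Ser. A}, vol. 16, pp. 313--333, 1974.
\bibitem{WWF} J. Wang, Y. Wei, and F.-W. Fu, ``Further results on bent partitions,'' arXiv:2509.16911, 2025.
\bibitem{WWFLL} J. Wang, Y. Wei, F.-W. Fu, J. Li, and F. Li, ``Characterizations and MacWilliams-like identities of weakly regular bent partitions,'' arXiv:2610.41779, 2026.
\bibitem{Wu} Z. Wu, ``Fine difference structure and prime-power depth of bent partitions,'' arXiv:2608.28133, 2026.
\end{thebibliography}

\end{document}
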